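\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\wrk}{\operatorname{\mathbf{WR}}}
\newcommand{\bwrk}{\operatorname{\underline{\mathbf{WR}}}}
\newcommand{\eps}{\varepsilon}

\title[The border Waring rank of $x_1\cdots x_n$ by interpolation]{The border Waring rank of $x_1\cdots x_n$ by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of J.~I.~Han's theorem that $x_1\cdots x_n$ has border Waring rank $2^{n-1}$ over every field of characteristic zero. It rests on the fundamental theorem on symmetric polynomials and on counting the roots of a polynomial in one variable. No representation theory is used. The argument also applies to every monomial satisfying Oeding's condition, such as $(x_1\cdots x_n)^k$.
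\end{abstract}

\maketitle

\section{Introduction}

Over a field $\Bbbk$ of characteristic zero, the product of $n$ variables is a linear combination of $2^{n-1}$ powers of linear forms:
\begin{equation}\label{eqn:polarization}
x_1\cdots x_n=\frac{1}{2^{n-1}n!}\sum_{\delta_2,\dots,\delta_n\in\{\pm1\}}\delta_2\cdots\delta_n\,(x_1+\delta_2x_2+\cdots+\delta_nx_n)^n.
\end{equation}
This is the polarization identity in the form written down by Fischer \cite{Fis94}.

For a form $f$ of degree $d$, the least number of $d$-th powers of linear forms whose span contains $f$ is its \emph{Waring rank} $\wrk(f)$. Its \emph{border Waring rank} $\bwrk(f)$ is the least $r$ for which the Zariski closure of $\{g\mid\wrk(g)\le r\}$ contains $f$. Ranestad and Schreyer \cite{RS11} showed that no exact expression is shorter than \eqref{eqn:polarization}. Han \cite{Han26} recently showed that passing to limits does not help either.

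\begin{theoremA}[Han]
For every $n\ge1$ and every field $\Bbbk$ of characteristic zero, $\bwrk(x_1\cdots x_n)=2^{n-1}$.
\end{theoremA}

In the language of symmetric tensors, this is the border Waring rank of the $n\times n$ permanent tensor. The purpose of this paper is to give a simpler proof.

Before \cite{Han26}, the theorem was known for $n\le5$; see Ottaviani \cite{Ott09} and Buczy\'nska and Buczy\'nski \cite{BB21}. For general $n$, Landsberg and Teitler \cite{LT10} obtained the lower bound $\binom{n}{\lfloor n/2\rfloor}$, which Guan \cite{Gua17} improved for odd $n$. Han's proof, the only earlier complete one that we know of, uses a Young flattening between two staircase Schur modules that was proposed by Oeding \cite{Oed16}. Han extends this flattening to nonsymmetric tensors through a higher-order Koszul flattening. He evaluates it on the determinant tensor using Pieri's formula, Schur's lemma and hook lengths. He then constructs an invariant lattice and compares the permanent with the determinant modulo $2$.

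We also bound the border rank by the rank of a matrix, but we use a different matrix, whose rank can be read off directly. We parametrize linear forms by the $n-1$ roots of a polynomial and define a bilinear form $B_f$ by a sum over the orderings of the roots. When $f$ is a general power, each ordering contributes at most $1$ to the rank. When $f=x_1\cdots x_n$, the same formula holds with the roots taken in an algebra of dimension $2^{n-1}$, and each ordering contributes $2^{n-1}$.

The ingredients have earlier sources. The method is that of Landsberg and Ottaviani \cite{LO13}. The algebra is the one used in \cite{RS11}. The space on which $B_f$ is defined comes from a vector bundle constructed by Eisenbud and Schreyer \cite{ES09} and by Beauville \cite{Bea18}, as we explain in Section~\ref{subsec:Ulrich}. Our contribution is to combine them and to compute the rank by interpolation. The proof of Theorem~A uses no result of these papers.

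\section{Symmetric polynomials and interpolation}\label{sec:prelim}

Fix $n\ge2$ and put $m=n-1$. For an $m$-tuple $t=(t_1,\dots,t_m)$ and a permutation $\sigma\in\mathfrak S_m$, we write
\[
t_\sigma=(t_{\sigma(1)},\dots,t_{\sigma(m)})\qquad\text{and}\qquad\Delta(t)=\prod_{i<j}(t_j-t_i).
\]

\subsection{The apolarity pairing}
Forms $f\in\Bbbk[x_1,\dots,x_n]_d$ pair bilinearly with polynomials $G\in\Bbbk[y_1,\dots,y_m]$ of total degree at most $d$ by the rule
\[
\langle f,\,y_1^{\beta_1}\cdots y_m^{\beta_m}\rangle=\frac1{d!}\,\partial_{x_1}^{\beta_1}\cdots\partial_{x_m}^{\beta_m}\partial_{x_n}^{\,d-\beta_1-\cdots-\beta_m}f.
\]
Checking on monomials $G$, and taking $d=n$ in the second line, we find
\begin{align}
\langle(b_1x_1+\cdots+b_mx_m+x_n)^d,\,G\rangle&=G(b_1,\dots,b_m),\label{eqn:power}\\
\langle n!\,x_1\cdots x_n,\,G\rangle&=\text{the coefficient of $y_1\cdots y_m$ in $G$}.\label{eqn:monomial}
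\end{align}

\subsection{Symmetric polynomials}
Define $\pi=(\pi_1,\dots,\pi_m)$ by
\[
\pi_i(t)=(t_1-i)(t_2-i)\cdots(t_m-i).
\]

\begin{lemma}\label{lem:symmetric}
The polynomials $\pi_1,\dots,\pi_m$ are algebraically independent. Every symmetric polynomial of degree at most $d$ in each $t_j$ equals $G(\pi(t))$ for a unique $G$ of total degree at most $d$.
\end{lemma}

\begin{proof}
With the elementary symmetric polynomials $e_1,\dots,e_m$ in place of the $\pi_i$, this is the fundamental theorem on symmetric polynomials. The degree bound holds because the usual algorithm cancels a leading monomial $t_1^{\lambda_1}\cdots t_m^{\lambda_m}$ by a product of $\lambda_1\le d$ of the $e_k$. The substitution $\pi_i=(-i)^m+\sum_{k=1}^m(-i)^{m-k}e_k$ is affine, and it is invertible since its linear part is a Vandermonde matrix.
\end{proof}

\subsection{Interpolation}
Consider the vector space and the algebra
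\begin{align*}
U_m&=\{p\in\Bbbk[t_1,\dots,t_m]\mid\deg_{t_j}p<2j\text{ for all }j\},\\
R&=\Bbbk[\eps_1,\dots,\eps_m]/(\eps_1^2,\dots,\eps_m^2).
\end{align*}
Their dimensions are $2^mm!$ and $2^m$.

\begin{lemma}\label{lem:interpolation}
Let $a_1,\dots,a_m\in\Bbbk$ be distinct and let $z=(a_1+\eps_1,\dots,a_m+\eps_m)$. Then the evaluation map
\[
U_m\to R^{\oplus m!},\qquad p\mapsto\bigl(p(z_\sigma)\bigr)_{\sigma\in\mathfrak S_m},
\]
is an isomorphism.
\end{lemma}

\begin{proof}
The dimensions agree, so it suffices to prove injectivity. We use induction on $m$, the case $m=0$ being trivial. Suppose that $p$ vanishes at all orderings of $z$. Fix $i$ and write
\[
p(t_1,\dots,t_{m-1},a_i+\eps_i)=p_0+\eps_ip_1,\qquad p_0,p_1\in U_{m-1}.
\]
The $z_j$ with $j\ne i$ do not involve $\eps_i$, so both $p_0$ and $p_1$ vanish at all orderings of them. By induction $p_0=p_1=0$, which means that $(t_m-a_i)^2$ divides $p$. This holds for all $m$ values of $i$, while $\deg_{t_m}p<2m$. Hence $p=0$.
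\end{proof}

\begin{example}
For $m=2$, the lemma says that a polynomial $p$ of degree at most $1$ in $t_1$ and at most $3$ in $t_2$ is determined by the eight values of $p$, $\partial_1p$, $\partial_2p$, $\partial_1\partial_2p$ at $(a_1,a_2)$ and $(a_2,a_1)$.
\end{example}

\section{The border Waring rank of $x_1\cdots x_n$}\label{sec:proof}

\subsection{The upper bound}
The sum over the signs in \eqref{eqn:polarization} cancels every monomial in which one of $x_2,\dots,x_n$ has an even exponent. The only other monomial of degree $n$ is $x_1\cdots x_n$, and each of the $2^{n-1}$ summands contains it with coefficient $n!$. This proves \eqref{eqn:polarization}, so $\bwrk(x_1\cdots x_n)\le2^{n-1}$.

\subsection{Proof of the lower bound}

\begin{theoremA}
For every $n\ge1$ and every field $\Bbbk$ of characteristic zero, $\bwrk(x_1\cdots x_n)=2^{n-1}$.
\end{theoremA}

\begin{proof}
The case $n=1$ is trivial, so let $m=n-1\ge1$. Put $U=U_m$, and let $U'$ be obtained from $U$ by reversing the order of the variables. Thus $q\in U'$ if and only if $\deg_{t_j}q<2(n-j)$ for all $j$.

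\smallskip
\emph{The bilinear form.}
For $p\in U$ and $q\in U'$, the product $pq$ has degree at most $2n-2$ in each variable. Its antisymmetrization is divisible by $\Delta$, which has degree $n-2$ in each variable. The quotient is symmetric and has degree at most $n$ in each variable. By Lemma~\ref{lem:symmetric}, there is a unique $G_{p,q}$ of total degree at most $n$ such that
\begin{equation}\label{eqn:key}
G_{p,q}(\pi(t))=\frac1{\Delta(t)}\sum_{\sigma\in\mathfrak S_m}\sgn(\sigma)\,p(t_\sigma)\,q(t_\sigma).
\end{equation}
For a form $f$ of degree $n$, define the bilinear form
\[
B_f:U\times U'\to\Bbbk,\qquad B_f(p,q)=\langle f,G_{p,q}\rangle.
\]
Its matrix is square of size $2^mm!$ and depends linearly on $f$.

\smallskip
\emph{Powers.}
Let $c\in\Bbbk^m$ have distinct coordinates and let $\ell=\sum_{i=1}^m\pi_i(c)x_i+x_n$. By \eqref{eqn:power}, $B_{\ell^n}(p,q)$ is the value of \eqref{eqn:key} at $t=c$. This is a sum of $m!$ bilinear forms of rank at most one, so $\rank B_{\ell^n}\le m!$. As $\Bbbk$ is infinite and the $\pi_i$ are algebraically independent, the scalar multiples of these $\ell$ are Zariski dense among linear forms. An upper bound on the rank of a matrix is a closed condition, so $\rank B_{\ell^n}\le m!$ for every linear form $\ell$. Subadditivity of rank, and closedness once more, give
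\begin{equation}\label{eqn:bound}
\rank B_f\le m!\cdot\bwrk(f)\qquad\text{for every }f.
\end{equation}

\smallskip
\emph{The monomial.}
Let $f=n!\,x_1\cdots x_n$ and $z=(1+\eps_1,\dots,m+\eps_m)\in R^m$. Then $\Delta(z)$ is a unit of $R$, and
\[
\eta_i:=\pi_i(z)=\eps_i\prod_{j\ne i}(j-i+\eps_j)
\]
is $\eps_i$ times a unit. In particular $\eta_i^2=0$. For $I\subseteq\{1,\dots,m\}$, the product $\eta_I=\prod_{i\in I}\eta_i$ is a nonzero scalar multiple of $\prod_{i\in I}\eps_i$ plus terms of higher degree. Hence the $\eta_I$ form a basis of $R$. Let $\tau:R\to\Bbbk$ take the coefficient of $\eta_1\cdots\eta_m$ in this basis. The pairing $(u,v)\mapsto\tau(uv)$ on $R$ is nondegenerate, because $\tau(\eta_I\eta_J)\ne0$ exactly when $J$ is the complement of $I$.

By \eqref{eqn:monomial} we have $\langle f,G\rangle=\tau(G(\eta_1,\dots,\eta_m))$. Evaluating \eqref{eqn:key} at $t=z$ therefore gives
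\begin{equation}\label{eqn:blocks}
B_f(p,q)=\sum_{\sigma\in\mathfrak S_m}\sgn(\sigma)\,\tau\!\left(\frac{p(z_\sigma)\,q(z_\sigma)}{\Delta(z)}\right).
\end{equation}
By Lemma~\ref{lem:interpolation}, evaluation at the $z_\sigma$ identifies $U$ with $R^{\oplus m!}$. The same holds for $U'$, since reversing the variables only permutes the $z_\sigma$. Under these identifications, \eqref{eqn:blocks} is the direct sum of $m!$ nondegenerate pairings $(u,v)\mapsto\pm\tau(uv/\Delta(z))$ on $R$. So $\rank B_f=2^mm!$, and \eqref{eqn:bound} yields $\bwrk(x_1\cdots x_n)\ge2^m=2^{n-1}$. This matches the upper bound.
\end{proof}

\section{Final remarks}

\subsection{Oeding's condition}
Let $f=x_1^{\alpha_1}\cdots x_n^{\alpha_n}$ have degree $d$ and positive exponents, numbered so that $\alpha_n$ is the largest. Over $\mathbb C$, Landsberg and Teitler \cite[Theorem 11.2]{LT10} proved that $\bwrk(f)\le\prod_{i=1}^m(\alpha_i+1)$, and equality is conjectured \cite[Conjecture 1.1]{Oed16}. Equality is known for $n\le3$ \cite{BB21} and for $\alpha_n\ge\alpha_1+\cdots+\alpha_m-2$ \cite{MV23}.

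Let $s_j$ be the sum of the $j$ largest of $\alpha_1,\dots,\alpha_m$. Oeding \cite{Oed16} proposed Young flattenings for the monomials with
\begin{equation}\label{eqn:Oeding}
s_j+s_{n-j}\le d\qquad(1\le j\le m).
\end{equation}
Their ranks are listed as an open question in \cite[Section 4.1]{Han26}. We do not compute those ranks, but our matrix gives the bound that they were meant to give.

\begin{proposition}
Let $\Bbbk=\mathbb C$. If \eqref{eqn:Oeding} holds, then $\bwrk(f)=\prod_{i=1}^m(\alpha_i+1)$. In particular, $\bwrk((x_1\cdots x_n)^k)=(k+1)^{n-1}$ for all $k\ge1$.
\end{proposition}

\begin{proof}
Only the lower bound is needed. We repeat the proof of Theorem~A with
\[
R=\Bbbk[\eps_1,\dots,\eps_m]/(\eps_1^{\alpha_1+1},\dots,\eps_m^{\alpha_m+1}),\qquad U=\{p\mid\deg_{t_j}p<s_j+j\text{ for all }j\},
\]
and with $U'$ again the reversal of $U$. By \eqref{eqn:Oeding}, $pq$ has degree at most $d+n-2$ in each variable. So $\deg G_{p,q}\le d$, and \eqref{eqn:bound} holds for forms of degree $d$. Now $\eta_i^{\alpha_i+1}=0$, and the monomials $\eta^\beta$ with $0\le\beta_i\le\alpha_i$ form a basis of $R$. Let $\tau$ take the coefficient of $\eta_1^{\alpha_1}\cdots\eta_m^{\alpha_m}$. Then $\tau(uv)$ is nondegenerate, and \eqref{eqn:blocks} holds up to a nonzero scalar. Thus $\rank B_f=m!\dim R$, as required, provided that the evaluation map $U\to R^{\oplus m!}$ is surjective.

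We prove surjectivity by induction on $m$, starting from $m=0$. In the induction we allow $z_i=a_i+\eps_i$ with any distinct $a_i$, and any integers $s_j$ that bound all sums of $j$ of $\alpha_1,\dots,\alpha_m$ from above. Let values $r_\sigma\in R$ be prescribed. When $\sigma(m)=i$, write $r_\sigma=\sum_{k=0}^{\alpha_i}r_{\sigma,k}\,\eps_i^k$ with $r_{\sigma,k}$ free of $\eps_i$. By induction, there are polynomials $p_{i,k}(t_1,\dots,t_{m-1})$ within the degree bounds such that $p_{i,k}(z_{\sigma(1)},\dots,z_{\sigma(m-1)})=r_{\sigma,k}$ whenever $\sigma(m)=i$. Apply the Chinese remainder theorem in $\Bbbk[t_m]$ to the coefficient of each monomial in $t_1,\dots,t_{m-1}$. Since $\sum_{i=1}^m(\alpha_i+1)\le s_m+m$, we obtain $p\in U$ with
\[
p\equiv\sum_{k=0}^{\alpha_i}p_{i,k}\,(t_m-a_i)^k\pmod{(t_m-a_i)^{\alpha_i+1}}\qquad(1\le i\le m).
\]
Then $p(z_\sigma)=r_\sigma$ for all $\sigma$.
\end{proof}

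\subsection{Ulrich bundles}\label{subsec:Ulrich}
The space $U_m$ consists of the sections of $\mathcal O(1,3,\dots,2m-1)$ on $(\mathbb P^1)^m$, and $\pi$ is an affine chart of the quotient map $(\mathbb P^1)^m\to\mathbb P^m$ by $\mathfrak S_m$. Eisenbud and Schreyer \cite{ES09} pushed line bundles forward along such maps to construct supernatural bundles. This particular pushforward is the Ulrich bundle of rank $m!$ for $(\mathbb P^m,\mathcal O(2))$ described by Beauville \cite{Bea18}. The form $B_f$ is the vector bundle construction of \cite{LO13} for this bundle, written in coordinates. The staircase Schur module in \cite{Oed16,Han26} is the space of sections of another Ulrich bundle, the homogeneous one of rank $2^{\binom m2}$ from \cite{ES03}. The advantage of the pushforward is that its sections can be handled one variable at a time.

\subsection{Border tensor ranks}
K.~Han, Ju, Kim, Kim and Sim \cite{HJKKS26} have shown that the permanent tensor has tensor rank $2^{n-1}$ over $\mathbb C$. Our bound \eqref{eqn:bound} concerns limits of symmetric decompositions only, so it does not determine the border tensor rank.

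\begin{thebibliography}{HJKKS26}

\bibitem[Bea18]{Bea18}
A.~Beauville, \emph{An introduction to Ulrich bundles}, Eur. J. Math. \textbf{4} (2018), 26--36.

\bibitem[BB21]{BB21}
W.~Buczy\'nska and J.~Buczy\'nski, \emph{Apolarity, border rank, and multigraded Hilbert scheme}, Duke Math. J. \textbf{170} (2021), 3659--3702.

\bibitem[ES03]{ES03}
D.~Eisenbud and F.-O.~Schreyer, \emph{Resultants and Chow forms via exterior syzygies}, with an appendix by J.~Weyman, J. Amer. Math. Soc. \textbf{16} (2003), 537--579.

\bibitem[ES09]{ES09}
D.~Eisenbud and F.-O.~Schreyer, \emph{Betti numbers of graded modules and cohomology of vector bundles}, J. Amer. Math. Soc. \textbf{22} (2009), 859--888.

\bibitem[Fis94]{Fis94}
I.~Fischer, \emph{Sums of like powers of multivariate linear forms}, Math. Mag. \textbf{67} (1994), 59--61.

\bibitem[Gua17]{Gua17}
Y.~Guan, \emph{Flattenings and Koszul Young flattenings arising in complexity theory}, Comm. Algebra \textbf{45} (2017), 4002--4017.

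\bibitem[Han26]{Han26}
J.~I.~Han, \emph{The border Waring rank of $x_1\cdots x_n$ is $2^{n-1}$}, arXiv preprint, September 2026.

\bibitem[HJKKS26]{HJKKS26}
K.~Han, J.-H.~Ju, T.~Kim, Y.~Kim, and S.~Sim, \emph{Ranks of monomials and elementary symmetric polynomials}, arXiv:2612.34894.

\bibitem[LO13]{LO13}
J.~M.~Landsberg and G.~Ottaviani, \emph{Equations for secant varieties of Veronese and other varieties}, Ann. Mat. Pura Appl. \textbf{192} (2013), 569--606.

\bibitem[LT10]{LT10}
J.~M.~Landsberg and Z.~Teitler, \emph{On the ranks and border ranks of symmetric tensors}, Found. Comput. Math. \textbf{10} (2010), 339--366.

\bibitem[MV23]{MV23}
T.~Ma\'ndziuk and E.~Ventura, \emph{Border apolarity and varieties of sums of powers}, arXiv:2310.19625.

\bibitem[Oed16]{Oed16}
L.~Oeding, \emph{Border ranks of monomials}, arXiv:1608.02530.

\bibitem[Ott09]{Ott09}
G.~Ottaviani, \emph{An invariant regarding Waring's problem for cubic polynomials}, Nagoya Math. J. \textbf{193} (2009), 95--110.

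\bibitem[RS11]{RS11}
K.~Ranestad and F.-O.~Schreyer, \emph{On the rank of a symmetric form}, J. Algebra \textbf{346} (2011), 340--342.

\end{thebibliography}

\end{document}
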